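\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{hyperref}
\def\e{\epsilon}
\def\P{\mathbb P}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Ordering of Many Random Walks: The Leader and Laggard Exponents to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-$N$ behavior of two first-passage exponents of $N$
independent Brownian particles on the line: (i) the exponent $\beta_N$ for a
tagged particle to keep the lead and (ii) the exponent $\gamma_N$ for it never
to gain the lead. We prove that both have complete asymptotic expansions in a
variable $z\simeq\sqrt{\ln N}$. For identical particles,
$\beta_N=z^2/4+0.92788\,z^{2/3}+{\rm const}+0.45918\,z^{-2/3}+\cdots$, a series
in powers of $z^{-2/3}$, while
$N\gamma_N=\kappa_0z^2+\kappa_1+\kappa_2z^{-2}+\cdots$. The amplitude obeys
$1.265<\kappa_0\le1.65$, so the predicted value $\kappa_0=1$ is too small. Such
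expansions hold for any fixed diffusivity of the tagged particle, and also when
the lead is replaced by the first $k$ places.
\end{abstract}
\maketitle

\section{Introduction}

Consider a tagged Brownian particle with diffusion coefficient $rD$ that moves
on the line among $N-1$ background particles with diffusion coefficient $D$.
The particles are independent, and we call the rightmost one the leader. How
likely is the tagged particle to keep the lead up to time $t$? If it starts
behind, how likely is it never to gain the lead? The two probabilities decay as
\begin{equation}
{\cal L}_N(t)\propto t^{-\beta_N}\;,\qquad {\cal R}_N(t)\propto t^{-\gamma_N}\;.
\end{equation}
Following Ref.~\cite{BK10}, we also allow ``the lead'' to mean ``one of the
first $k$ places''. Throughout, $r>0$ and $k\geq1$ are fixed, and we suppress
them in the notation.

For $r=k=1$, these leader and laggard problems were studied together by
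ben-Avraham, Johnson, Monaco, Krapivsky, and Redner \cite{bA03}, who estimated
$\beta_4$ numerically and argued that $\gamma_N\simeq N^{-1}\ln N$. The value
$\beta_4=0.9128785\ldots$ has since been computed to very high precision
\cite{DS20} and identified by Biroli as the root of an explicit equation
\cite{Bi26}.

Much less is known for large $N$. The leader problem is the capture problem of
Bramson and Griffeath \cite{BG91}. Kesten showed that $\beta_N$ is of order
$\ln N$ \cite{Ke92}, and Li and Shao proved that $\beta_N\simeq\frac14\ln N$
\cite{LS02}; see \cite{Mo20} for other Gaussian processes and \cite{SKLK} for
the regime $r\propto\ln N$. Krapivsky and Redner obtained the leading logarithm
heuristically, by replacing the foremost background particle with a
deterministic wall \cite{KR96}. The same replacement underlies the laggard
prediction of Ref.~\cite{bA03}, which was reproduced by approximating the
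allowed region with a circular cone \cite{BK10}. We know of no published proof
of a correction term for either exponent.

In this work, we obtain both exponents to all orders. As in Ref.~\cite{bA03},
the natural variable is the root $z$ of
\begin{equation}
\label{z}
z\,e^{z^2}=\frac{N-1}{\sqrt{4\pi}}\;,\qquad
z^2=\ln N-\tfrac12\ln\ln N-\tfrac12\ln4\pi+O\Big(\frac{\ln\ln N}{\ln N}\Big)\;.
\end{equation}
We prove that there are constants $\ell$, $B_i$, and $\kappa_i$, depending only
on $r$ and $k$, such that
\begin{eqnarray}
\label{beta}
\beta_N&\sim&\frac{z^2}{4r}+\frac{\alpha\,z^{2/3}}{(16r)^{1/3}}+\frac{\ell-r}{4r}
+\frac{(2r)^{1/3}\alpha^2}{15\,z^{2/3}}+\sum_{i\geq2}B_i\,z^{-2i/3}\;,\\
\label{gamma}
\gamma_N&\sim&\frac{z\,e^{-z^2/r}}{\sqrt{4\pi r}}\,\sum_{i\geq0}\kappa_i\,z^{-2i}\;,
\qquad \kappa_0\geq\frac{\Gamma(k+1/r)}{\Gamma(k)}\;.
\end{eqnarray}
Here $-\alpha=-2.33811\ldots$ is the first zero of the Airy function. The sign
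$\sim$ means that, wherever the series is truncated, the error is of the order
of the first omitted power. For $r=k=1$ we also prove
\begin{equation}
\label{bounds}
1.265\ldots=\frac{9\pi}{200-18\pi^2}\leq\kappa_0\leq\frac{33}{20}\;.
\end{equation}
In this case the first terms, written with $N$, are
\begin{eqnarray*}
\beta_N&=&\frac{\ln N}{4}+\frac{\alpha(\ln N)^{1/3}}{16^{1/3}}-\frac{\ln\ln N}{8}
+{\rm const}+\frac{2^{1/3}\alpha^2}{15(\ln N)^{1/3}}
-\frac{\alpha\ln\ln N}{6\cdot16^{1/3}(\ln N)^{2/3}}+O\big((\ln N)^{-2/3}\big)\;,\\
N\gamma_N&=&\kappa_0\Big(\ln N-\frac{\ln\ln N}{2}\Big)+{\rm const}
+O\Big(\frac{\ln\ln N}{\ln N}\Big)\;.
\end{eqnarray*}
Thus the two-term laggard formula of Ref.~\cite{bA03} has the right form but
must be multiplied by $\kappa_0$. Airy terms like those in Eq.~(\ref{beta}) are
classical for a deterministic square-root boundary \cite{Br67,DLMF}. What we
show is that the fluctuating background acts as such a boundary to all orders,
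once the position of the boundary is renormalized.

In the next section, we pass to stationary variables and give a criterion for
the existence of an expansion. Section~III contains the estimates that we need
near the edge of the background. We derive Eq.~(\ref{beta}) in Sec.~IV,
Eq.~(\ref{gamma}) in Sec.~V, and Eq.~(\ref{bounds}) in Sec.~VI. Section~VII
lists what remains open.

\section{Stationary Formulation}

Let $x_0$ be the tagged position and $x_1,\ldots,x_{N-1}$ the background
positions. As functions of $s=\frac12\ln t$, the variables
$X_i=x_i/\sqrt{2Dt}$ are Ornstein--Uhlenbeck processes. After $X_0$ is divided
by $\sqrt r$, their joint generator is $\Delta-X\cdot\nabla$, and the allowed
region in either problem is a Lipschitz cone. Brownian motion survives in such
a cone with a probability asymptotically proportional to $t^{-\lambda/2}$, where
$\lambda$ is the degree of the positive homogeneous harmonic function $\psi$
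that vanishes on the boundary \cite{cones}. Since
$X\cdot\nabla\psi=\lambda\psi$, this function is also the Dirichlet ground state
of $-\Delta+X\cdot\nabla$, with eigenvalue $\lambda$. We set $\psi=0$ outside
the cone and normalize it by $\|\psi\|_2=1$ in the Gaussian measure.

From now on, all particles start in equilibrium. By the spectral theorem, the
survival probability up to time $s$ lies between
$\|\psi\|_1^2e^{-\lambda s}$ and $e^{-\lambda s}$. The free semigroup $P_s$ obeys
Nelson's inequality $\|P_s\psi\|_4\leq\|\psi\|_2$ when $e^{2s}=3$ \cite{Ne73},
and $\psi\leq e^{\lambda s}P_s\psi$. Hence $\|\psi\|_4\leq3^{\lambda/2}$, and
H\"older's inequality gives
\begin{equation}
\label{L1}
\|\psi\|_1\geq\|\psi\|_4^{-2}\geq3^{-\lambda}\;.
\end{equation}

We now magnify the edge of the background by writing
\[
\e=\frac1{2z^2}\;,\qquad a=\e^{-1/2}\;,\qquad Y_i=a(X_i-a)\;,\qquad \tau=s/\e\;.
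\]
Each $Y_i$ has generator $\varrho\,\partial_y^2-(1+\e y)\partial_y$, with
$\varrho=1$ in the background and $\varrho=r$ for the tagged particle. Its
equilibrium density is $\chi_\varrho e^{-U(y)/\varrho}$, where
\[
U(y)=y+\frac{\e y^2}2\;,\qquad
\chi_\varrho=\frac{e^{-z^2/\varrho}}{z\sqrt{4\pi\varrho}}\;,\qquad (N-1)\chi_1=1\;.
\]
We write $f=Y_0$ for the tagged path and $M(\tau)$ for the $k$th highest
background position. The leader survives while $f>M$, and the laggard survives
while $f<M$. In the time $\tau$ the decay rate is $\nu=\e\lambda$, so the
exponent is $z^2\nu$. By Eq.~(\ref{L1}), the survival probability $S$ satisfies
\begin{equation}
\label{finite}
e^{-\nu(\Theta+3/\e)}\leq S(\Theta)\leq e^{-\nu\Theta}\;.
\end{equation}
Thus times $\Theta$ that grow only as a power of $1/\e$ determine $\nu$ to any
order in $\e$.

We will approximate $\nu$ separately in each window
$e^{-j-2}\leq\e\leq e^{-j}$, $j=1,2,\ldots$, and then join the windows by an
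argument familiar from Campanato's regularity theory \cite{Ca64}. Let $x=\e$ or
$x=\e^{1/3}$. Suppose that, for each $m$, there are polynomials $\pi_j$ of
degree at most $m$ such that a sequence $A_N$ obeys
\begin{equation}
\label{crit}
A_N=\pi_j(x)+O(x^{m+1/2})\quad\hbox{in window $j$, uniformly in $j$.}
\end{equation}
{\it Then the coefficients of $\pi_j$ converge, and their limits give a complete
asymptotic expansion of $A_N$ in powers of $x$.}

To see this, let $x_j$ be the largest $x$ in window $j$. The spacing of the
values of $\ln\e$ tends to zero, so the overlap of windows $j$ and $j+1$
contains $m+1$ values of $x/x_j$ that are separated uniformly in $j$. Lagrange
interpolation shows that the coefficient of $x^i$ in $\pi_{j+1}-\pi_j$ is
$O(x_j^{m+1/2-i})$. These bounds sum geometrically. Therefore $\pi_j$ tends to a
polynomial $\pi$ with $A_N=\pi(x)+O(x^{m+1/2})$. Since $m$ is arbitrary, the
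claim follows.

\section{The Edge of the Background}

In window $j$, which we take to be large, we fix the cutoffs
\[
L=j^2\;,\qquad h=5\ln L\;,\qquad \theta=L^4\;.
\]
The long time $\Theta\geq\theta$ is always bounded by a fixed power of $1/\e$.
A quantity is called {\it negligible} if it is $O(e^{-pj})$ for every $p$. For
example, $e^{-cL}$ is negligible, and it remains so after multiplication by any
power of $\Theta$. The positive constants $c$ and $C$ may change from line to
line but do not depend on $N$ or $j$.

Let $\mu^\varrho_\e$ be the stationary path measure with one-time density
$e^{-U/\varrho}$. The background paths have total intensity $\mu^1_\e$, and the
tagged path has law $\chi_r\mu^r_\e$. We also allow $\e=0$; Poisson particles of
intensity $\mu^1_0$ form the system of Brown and Resnick \cite{BR77,LD23}. We
say that a path reaches $b$ if it takes a value $\geq b$. Four facts are
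needed.

(a) {\it For $|b|\leq\e^{-1/2}$, the paths that reach $b$ in a unit time interval
have mass at most $Ce^{-b/\varrho}$. Those that stay above $b$ throughout the
interval have mass at least $ce^{-b/\varrho}$.}

The drift at $b$ is at least $-2$. A path that reaches $b$ therefore ends the
interval above $b-2$ with probability at least $1/2$, and $U(y)\geq y$ gives the
first bound. The second comes from the paths that start in $[b+1,b+2]$. If
$M<-b$ at some time in the interval, fewer than $k$ particles stay above $-b$.
Hence, for either the true background or a Poisson background of the same
intensity,
\begin{equation}
\label{dip}
\P(M<-b\hbox{ at some time in }[0,1])\leq C\exp(-ce^b)\;,\qquad 0\leq b\leq\e^{-1/2}\;.
\end{equation}

(b) {\it For $\e$ in the window, the paths that reach $-h$ at two times in
$[0,\Theta]$ that are at least $L$ apart have negligible mass.}

Fix the two unit intervals that contain these times, and condition on the
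position midway between them. The two halves of the path are then independent.
By reversibility and the argument in (a), the probability of both visits is at
most four times the probability that $Y\geq-h-2$ at both outer endpoints. There
$X\geq u\equiv a-(h+2)/a$. The two values of $X$ have correlation $e^{-s}$ with
$s\geq\e L$, so their sum exceeds $2u$ with probability at most
\[
\exp\Big\{-\frac{u^2}{2\varrho}\Big(1+\tanh\frac s2\Big)\Big\}
\leq C\chi_\varrho\,z\,e^{h/\varrho}e^{-cL}\;.
\]
Dividing by $\chi_\varrho$ and summing over the $O(\Theta^2)$ pairs of intervals
proves (b).

(c) {\it Let ${\cal A}$ be the set of paths on $[0,\theta]$ that reach $-h$ and
stay within $[-3\theta,3\theta]$. Its mass is $O(L^C)$. The paths that reach
$-h$ during $[0,\theta]$ but are not in ${\cal A}$ have negligible mass.}

The mass of ${\cal A}$ and that of upward exits are bounded by (a). For a
downward exit we may assume, by reversibility, that the visit to $-h$ comes
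first. Below zero the drift is at least $-1$, so the noise must then fall by at
least $\theta$ within a time $\theta$. This has probability $O(e^{-c\theta})$.

(d) {\it Let $H$ be an event determined by the parts of the background paths
that lie at or above $-h$ during $[0,\theta]$. Let $\P_\e(H)$ be its probability
for Poisson particles of intensity $\mu^1_\e$ restricted to ${\cal A}$. Then
$\P_\e(H)$ differs negligibly from the probability of $H$ in the true background
or the full Poisson background. It extends analytically to a complex disk
$|\e|\leq L^{-C}$, on which it is bounded. All bounds are uniform in $H$.}

The first claim follows from (c) and the Poisson approximation to the binomial
law, whose error is at most $\mu^1_\e({\cal A})^2/(N-1)$. For the second we use
Girsanov's formula. Let $\la\cdot\ra_y$ denote the average over a path started
at $y$, and $\la\cdot\ra^0_y$ the same average without drift. For a finite
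stopping time $\sigma$ and a functional $Z\geq0$ of the path up to $\sigma$,
\begin{equation}
\label{Gir}
\la Z\ra_y=\Big\la Z\exp\Big\{\frac{U(y)-U(Y(\sigma))}{2\varrho}
+\int_0^\sigma\Big[\frac\e2-\frac{(1+\e Y)^2}{4\varrho}\Big]d\tau\Big\}\Big\ra^0_y\;.
\end{equation}
Thus $R_\e=d\mu^\varrho_\e/d\mu^\varrho_0$ has the form
$\exp(\e A_1+\e^2A_2)$, where $A_1$ and $A_2$ are $O(L^C)$ on ${\cal A}$. Now
\[
\P_\e(H)=\exp\Big\{-\int_{\cal A}(R_\e-1)\,d\mu^1_0\Big\}
\int_H\prod_iR_\e(Y_i)\,d\P_0\;.
\]
The right side is entire in $\e$, with modulus at most
$\exp\{2\int_{\cal A}|R_\e-1|\,d\mu^1_0\}$. This is bounded on the stated disk if
$C$ is large enough.

\section{The Leader Problem}

A surviving leader spends most of its time well above the edge. We therefore cut
its path into alternating {\it near} and {\it far} phases. A near phase lasts
until $f$ hits $2L$, and a far phase lasts until $f$ returns to $L$. The first
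phase is near if $f(0)\leq L$ and far otherwise. We show that the near phases
decouple, and then find a fixed wall that has the same effect as they do.

{\it Decoupling.} For a given $f$ and a set of times $I$, let $\Xi(I)$ be the
probability that $M<\max(f,-h)$ throughout $I$ in the full Poisson background.
If $I_1,I_2,\ldots\subset[0,\Theta]$ are at least $L$ apart, then
\begin{equation}
\label{factor}
\Xi\Big(\bigcup_iI_i\Big)\leq2\prod_i\Xi(I_i)\;.
\end{equation}
Indeed, delete the particles described in (b). This can only lower $M$, and it
makes the events on different $I_i$ independent. With probability $e^{-\omega}$,
where $\omega$ is negligible, there is no particle to delete. Deletion therefore
raises each of the $O(\Theta)$ factors by at most $e^\omega$, which gives
Eq.~(\ref{factor}).

Next apply Eq.~(\ref{factor}) to the single times $\tau_0+iL$ in an interval
$I$, take logarithms, and average over $0\leq\tau_0<L$. The result is
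\begin{equation}
\label{W}
\Xi(I)\leq2\exp\Big\{-\int_IW(f)\,d\tau\Big\}\;,\qquad
W(y)=-\frac1L\ln\P\big(M(0)<\max(y,-h)\big)\;.
\end{equation}
By (a), $W\geq c/L$ for $y\leq0$, and $W\geq cL^4$ for $y\leq-h$.

{\it A single near phase.} Let $\sigma$ be the hitting time of $2L$, and put
\[
V(y)=\frac{(1+\e y)^2-1}{4r}\geq-\min\Big(\frac1{4r},\frac{\e|y|}{2r}\Big)\;.
\]
By Eq.~(\ref{Gir}), a weight $e^{(1/4r-\e/2+E)\sigma}$ becomes
$\exp\int_0^\sigma(E-V)\,d\tau$ for the driftless path, apart from the endpoint
factors. Let ${\cal G}$ be the event that $\sigma\leq\theta$ and $f>-h$ on
$[0,\sigma]$. The basic quantity is
\begin{equation}
\label{F}
F(E,\e)=\Big\la e^{\int_0^\sigma(E-V)d\tau}\;
\P_\e(M<f\hbox{ on }[0,\sigma])\;;\;{\cal G}\Big\ra^0_L\;.
\end{equation}
By (d), it is analytic and bounded for complex $|E|,|\e|\leq L^{-C}$.

We must check that the restriction to ${\cal G}$ loses nothing. Let
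$0\leq E\leq L^{-5}$. The bounds on $V$ and $W$ show that $E-V-W+r/8L^2$ is at
most $0$ for $y\leq0$, and at most $r/4L^2$ for $0<y\leq2L$. The function
$u(y)=\cos(\max(y,0)/2L)$ satisfies $ru''+(r/4L^2){\bf1}_{y>0}\,u=0$ and lies in
$[1/2,1]$ for $y\leq2L$. The associated supermartingale gives
\begin{equation}
\label{super}
\Big\la\exp\int_0^{\sigma\wedge T}\Big(E-V-W+\frac r{8L^2}\Big)d\tau\Big\ra^0_y\leq2\;,
\qquad y\leq2L\;,\quad T\leq\infty\;.
\end{equation}
We claim that, even if capture is ignored during the first $L$ units of time,
\begin{equation}
\label{Fplus}
\Big\la e^{\int_0^\sigma(E-V)d\tau}\;\Xi([L,\sigma])\;;\;\sigma\leq\Theta\Big\ra^0_L
\leq F(E,\e)+\hbox{negligible}\;,
\end{equation}
where $\Xi=1$ for an empty interval. We remove the following classes of paths in
turn.
\begin{enumerate}
\item Paths that fall to $L/2$ by time $L$ have probability $O(e^{-cL})$. Their
exponential weight up to time $L$ has a bounded second moment, and the later
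part contributes at most $4$ by Eqs.~(\ref{W}) and (\ref{super}). Their total
contribution is $O(e^{-cL})$.
\item Among the other paths, those with $\sigma>\theta$ contribute
$O(e^{-r(\theta-L)/8L^2})$, again by Eqs.~(\ref{W}) and (\ref{super}).
\item A remaining path that falls to $-h$ does so after time $L$. It has
$\Xi\leq e^{-cL^5}$, while its exponential weight is at most $e^{CL^4}$.
\end{enumerate}
The paths that are left lie in ${\cal G}$ and have bounded weight. For them
$\Xi([L,\sigma])$ differs negligibly from the probability in Eq.~(\ref{F}). This
follows from (d), because by (a) the background reaches $L/2$ during $[0,L]$
with negligible probability. Equation~(\ref{Fplus}) is proved.

{\it Comparison with a wall.} For $|b|\leq L/2$, let $E(b)$ and $w_b$ be the
Dirichlet ground-state energy and wave function of $-r\partial_y^2+V$ on
$(b,\infty)$. A shift and a rescaling give
\begin{equation}
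\label{Eb}
E(b)=V(b)+\frac{\delta^2(1+\e b)^{2/3}}{(4r)^{1/3}}\;
{\cal E}\bigg(\frac{(r/2)^{2/3}\,\delta^2}{(1+\e b)^{4/3}}\bigg)\;,
\qquad\delta=\e^{1/3}\;,
\end{equation}
where ${\cal E}(g)$ is the lowest Dirichlet eigenvalue of
$-\partial_x^2+x+gx^2$ on the half line. As $g\to0^+$, it has a complete
expansion in powers of $g$,
\begin{equation}
\label{Airy}
{\cal E}(g)\sim\alpha+\tfrac8{15}\alpha^2g+\cdots\;.
\end{equation}
Indeed, every perturbative correction to ${\rm Ai}(x-\alpha)$ decays faster than
any power, so the truncated perturbation series approximates an eigenvalue to
the corresponding order. This is the lowest eigenvalue, since $gx^2\geq0$ keeps
all others above the second Airy level. The coefficient $8\alpha^2/15$ is the
mean of $x^2$ in the Airy state. In particular, $0<E(b)=O(\delta^2)$.

Put $\nu_b=1/4r-\e/2+E(b)$ and $\phi_b=e^{U/2r}w_b$. Then $\phi_b$ is the ground
state of the tagged particle with absorption at $b$, and $\nu_b$ is its decay
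rate. The diffusion transformed by $\phi_b$ is recurrent, so the hitting time
$\sigma'$ of $L$ obeys
\begin{equation}
\label{far}
\la e^{\nu_b\sigma'}\ra_y=\phi_b(y)/\phi_b(L)\;,\qquad y\geq L\;.
\end{equation}
Over a near phase and the following far phase, the endpoint factors in
Eqs.~(\ref{Gir}) and (\ref{far}) cancel. The weight of one cycle is therefore
\[
Q(b)=F(E(b),\e)\,\frac{w_b(2L)}{w_b(L)}\;.
\]
We now prove that, for each fixed $p$ and large $j$,
\begin{eqnarray}
\label{low}
Q(b)\leq1-\e^p\quad&\Longrightarrow&\quad\nu\geq\nu_b-C\e^p\;,\\
\label{up}
Q(b)\geq1+\e^p\quad&\Longrightarrow&\quad\nu\leq\nu_b+\e^p\;.
\end{eqnarray}

For Eq.~(\ref{low}), take $\Theta=\e^{-p-1}$. A Poisson variable of mean $N-1$ is
at most $N-1$ with probability at least $1/2$. Since extra particles can only
raise $M$, we have $S(\Theta)\leq2\la\Xi([0,\Theta])\ra$. Let $I_i$ be the part of
the $i$th near phase that lies in $[0,\Theta]$, with its first $L$ units of time
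removed. By Eq.~(\ref{factor}),
\[
e^{\nu_b\Theta}S(\Theta)\leq4\Big\la e^{\nu_b\Theta}\prod_i\Xi(I_i)\Big\ra\;.
\]
If $\Theta$ falls in a far phase, we extend the time in the exponent to the end
of that phase, which only increases the right side. We then sum over the number
of phases, using the strong Markov property. By Eq.~(\ref{Fplus}), each complete
cycle contributes at most $1-\e^p/2$.

There remain at most three end pieces, and each contributes at most $e^{C/\e}$.
A near phase that starts at $y\leq L$ and is stopped at any time up to $\Theta$
contributes at most $\exp\{U(y)/2r+C/\e\}$. This follows from Eqs.~(\ref{Gir}),
(\ref{W}), and (\ref{super}), together with $U\geq-1/2\e$. Setting $y=L$, or
averaging over the equilibrium law of $y$, gives $e^{C/\e}$. A far phase from
$2L$ contributes $\phi_b(2L)/\phi_b(L)\leq e^{CL}$. For an initial far phase, note
that $\phi_b'\geq0$ on $[L,\infty)$ by Eq.~(\ref{far}). Integrating the
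eigenvalue equation then gives
\[
\nu_b\int_L^\infty e^{-U/r}\phi_b\,dy\leq r\,e^{-U(L)/r}\phi_b'(L)\leq C\phi_b(L)\;,
\]
so this contribution is bounded. Summing the geometric series, we find
$S(\Theta)\leq\exp(C/\e-\nu_b\Theta)$. With Eq.~(\ref{finite}) this proves
Eq.~(\ref{low}).

For Eq.~(\ref{up}), keep only the paths with $f(0)\geq2L$ whose first $J$ near
phases all satisfy ${\cal G}$. Let $T_J$ be the end of the $J$th cycle. The
leader survives to $T_J$ if $M<f$ in each near phase and $M<L$ in each of the
first $\lceil T_J\rceil$ unit intervals. For given $f$, these are decreasing
events of a Gaussian process with nonnegative covariances. By Pitt's theorem
\cite{Pi82}, the probability of their intersection is at least the product of
their probabilities. By (a), each unit interval costs a factor $e^{-\omega}$
with $\omega$ negligible. By (d), each cycle has weight at least $1+\e^p/2$. The
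capture time $\tau_c$ thus obeys
\[
\big\la e^{(\nu_b+\omega)\tau_c}\big\ra\geq
e^{-\omega}\,\P(f(0)\geq2L)\,(1+\e^p/2)^J
\]
for every $J$. The left side is therefore infinite, and Eq.~(\ref{finite})
forces $\nu\leq\nu_b+\omega$.

{\it Position of the wall.} It remains to solve $Q(b)=1$. We first estimate
$F_0=F(0,0)$. A path in ${\cal G}$ hits $2L$ before $-h$, so
$F_0\leq(L+h)/(2L+h)$. Conversely, a driftless path hits $2L$ before $h$ with
probability $(L-h)/(2L-h)$, and the chance that it does so later than $\theta$ is
negligible. The background reaches $h$ during $[0,\theta]$ with probability
$O(\theta e^{-h})=O(1/L)$. Hence $F_0=\frac12+O(h/L)$, and the equation
$F_0(2L-b)=L-b$ has the root
\begin{equation}
\label{ell}
\ell_j=L\,\frac{1-2F_0}{1-F_0}=O(h)\;.
\end{equation}

Now replace ${\cal E}$ in Eq.~(\ref{Eb}) by a truncation of the series
(\ref{Airy}), and call the result $\tilde E(b,\delta)$. Define $\tilde Q$ like
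$Q$, with energy $\tilde E$ and with $w$ the solution of
$rw''=(V-\tilde E)w$, $w(b)=0$, $w'(b)=1$. If enough terms are kept, then
$\tilde E$ and $\tilde Q$ differ from $E$ and $Q$ by $O(\e^{p+1})$ in the window.
They are analytic and bounded for complex $|b|<L/2$ and $|\delta|\leq L^{-C}$.
Since $\tilde E$ and $\e$ are $O(\delta^2)$,
\[
\tilde Q(b,\delta)=F_0\,\frac{2L-b}{L-b}+O(L^C\delta^2)\;.
\]
On the circle $|b-\ell_j|=1$, the first term differs from $1$ by at least $c/L$.
After increasing $C$ in the radius $L^{-C}$, Rouch\'e's theorem shows that
$\tilde Q=1$ has exactly one root inside this circle,
\[
b_j(\delta)=\ell_j+O(L^C\delta^2)\;.
\]
The root is analytic in $\delta$ and is real for real $\delta$. Near it,
$\partial_b\tilde Q\geq c/L$. We may therefore apply Eqs.~(\ref{low}) and
(\ref{up}) at $b=b_j\mp\e^{p-1}$, and we obtain
\begin{equation}
\label{nu}
\nu=\frac1{4r}-\frac\e2+\tilde E(b_j(\delta),\delta)+O(\e^{p-1})\;.
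\end{equation}

By Cauchy's estimates, $\tilde E(b_j(\delta),\delta)$ differs from its Taylor
polynomial of degree $m$ by $O(L^C\delta^{m+1})$. Taking $p$ large, we see that
criterion (\ref{crit}) holds with $x=\delta$. Hence $\nu$ has a complete
expansion in powers of $\delta$. The Taylor series begins with
\[
\tilde E(b_j(\delta),\delta)=\frac{\alpha\,\delta^2}{(4r)^{1/3}}
+\frac{\ell_j\,\delta^3}{2r}
+\frac{8\alpha^2}{15}\Big(\frac r{16}\Big)^{1/3}\delta^4+\cdots\;.
\]
The criterion also shows that $\ell=\lim_j\ell_j$ exists; this constant plays
the role of a scattering length. Substituting $\delta=(2z^2)^{-1/3}$ into
$\beta_N=z^2\nu$ gives Eq.~(\ref{beta}).

\section{The Laggard Problem}

A laggard visits the edge rarely, and $\nu$ is essentially the rate of its
successful visits. We count these by the double-sum method of Pickands
\cite{Pi69}. Divide $[0,\Theta]$ into $J=\lceil\e^{-p}\rceil$ blocks of length
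$\theta/2$. Let $H_i$ be the event that $f\geq\max(M,-h)$ at some time in block
$i$.

Suppose that the laggard reaches $M$ but no $H_i$ occurs. Put $b=2\ln(1/\e)$.
Then either $M$ falls below $-b$, or else $f$ reaches $-b$ and $M$ falls below
$-h$. By (a), Eq.~(\ref{dip}), and the independence of $f$ and $M$, this has
probability at most
\[
C\Theta\,e^{-c/\e^2}+C\Theta^2\chi_r\,e^{b/r}e^{-cL^5}\;.
\]
Since $\chi_r\geq e^{-C/\e}$, this is $\chi_r$ times a negligible quantity.

Next we decompose $\bigcup_iH_i$ according to the first event that occurs.
Stationarity gives
\[
\Big|\P\Big(\bigcup_{i\leq J}H_i\Big)-\P(H_1)-(J-1)\,\P(H_2\setminus H_1)\Big|
\leq\sum_{i'\geq i+2}\P(H_i\cap H_{i'})\;.
\]
By (b), applied to the tagged path, the right side is also $\chi_r$ times a
negligible quantity. By (a), $\P(H_1)=O(\chi_rL^C)$. In particular $1-S(\Theta)$
is negligible, so it equals $-\ln S(\Theta)$ up to a negligible relative error.
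Using Eq.~(\ref{finite}), together with (c) and (d), we conclude that
\begin{equation}
\label{G}
\frac\nu{\chi_r}=G_j(\e)+O(\e^{p-2})\;,\qquad
G_j(\e)=\frac2\theta\int_{\cal A}\P_\e(H_2\setminus H_1\,|\,f)\,
R_\e(f)\,\mu^r_0(df)\;.
\end{equation}
The function $G_j$ is analytic and $O(L^C)$ on a disk $|\e|\leq L^{-C}$. Its
Taylor polynomials therefore satisfy criterion (\ref{crit}) with $x=\e$. Since
$\gamma_N=z^2\nu$, this proves the expansion (\ref{gamma}), with
\[
\kappa_i=\lim_{j\to\infty}\frac{G_j^{(i)}(0)}{2^i\,i!}\;.
\]

To bound $\kappa_0$ from below, set $\e=0$. The tagged paths now come from
$-\infty$, and they first arrive at $-h$ at rate $e^{h/r}$, which is the
Dirichlet energy of the hitting probability $e^{(y+h)/r}$. After arrival they
diffuse with drift $-1$. Their maximum thus exceeds $b\geq-h$ with probability
$e^{-(b+h)/r}$, and it is attained within a time $L$, apart from a negligible
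probability. A path that arrives during $[\theta/2,\theta-L]$ realizes
$H_2\setminus H_1$ if it is above $M$ at the moment of this maximum. Hence
\[
G_j(0)\geq(1-2L/\theta)\,\big\la e^{-\max(M,-h)/r}\big\ra-\hbox{negligible}\;.
\]
At $\e=0$ the variable $e^{-M}$ has a gamma law of shape $k$. The right side
therefore tends to $\Gamma(k+1/r)/\Gamma(k)$, as stated in Eq.~(\ref{gamma}).

\section{Laggard Amplitude for Identical Particles}

For $r=k=1$, the last bound equals the predicted value $1$. It counts only the
attempts made at the laggard's own maximum. However, $M$ fluctuates on the same
length and time scales as the visit, which gives the laggard further chances.
We bound their effect using the Dirichlet and Thomson principles \cite{DS84}.
By Eq.~(\ref{gamma}), $N\nu\to\kappa_0$.

Let $\Phi$ be the normal distribution function, and put
$\xi=-\ln[N(1-\Phi(X))]$. Order all $N$ particles so that
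$\xi_1>\cdots>\xi_N$, and set $\xi_{N+1}=-\ln N$. The gaps
$g_i=\xi_i-\xi_{i+1}$ are independent exponential variables of rates $i$
\cite{Re53}. For a function $u$ that is symmetric in the background particles,
let $u_m$ be its value, as a function of the gaps, when the tagged particle has
rank $m$. By exchangeability, $N\la u\ra=\sum_m\la u_m\ra$.

The derivative $q=d\xi/dY$ increases with $X$ and obeys
$\max(X,c\Phi(X))\leq aq\leq1+|X|$. Write $q_m$ for its value at the $m$th
particle, and put $K=\lceil z^4\rceil$. For $m\leq2K$, this particle lies above
$X=a(1-o(1))$ except with probability $O(e^{-cK})$. Moreover, $\Phi(X)$ at this
particle has a beta law with bounded negative moments. These facts and the
Gaussian tail of the maximum show that $\la q_1^2\ra\to1$, and that
$1/q_m\to1$ in $L^4$ uniformly in $m\leq2K$.

For the upper bound we use the trial function $1-u$, where $u_1=1$ and
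\[
u_{m+1}=\exp\Big(-\sum_{i\leq m}C_ig_i\Big)\;,\qquad
(C_1,C_2,C_3)=(\tfrac12,\tfrac34,1)\;,\qquad C_i=\tfrac54\quad(i\geq4)\;.
\]
It is continuous, it vanishes when the tagged particle leads, and its norm tends
to $1$. With $C_0=0$, the quantity
$|\nabla_\xi\ln u_{m+1}|^2=C_m^2+\sum_{i\leq m}(C_i-C_{i-1})^2$ equals
$\frac12,\frac78,\frac{11}8$ for $m=1,2,3$, and $2$ thereafter. The averages
$p_m=\la u_{m+1}^2\ra=\prod_{i\leq m}i/(i+2C_i)$ begin with
$\frac12,\frac27,\frac6{35}$. Summing $(m+\frac52)p_m=mp_{m-1}$ over $m\geq4$ gives
$\sum_{m\geq4}p_m=\frac{16}{35}$.

Now $|\nabla_Yu|\leq q_1|\nabla_\xi u|$. Since $q_1$ increases with the gaps and
$u_{m+1}$ decreases, Harris's inequality \cite{Ha60} gives
$\la q_1^2u_{m+1}^2\ra\leq\la q_1^2\ra\,p_m$. The Rayleigh quotient thus yields
\[
\kappa_0\leq\frac12\cdot\frac12+\frac78\cdot\frac27+\frac{11}8\cdot\frac6{35}
+2\cdot\frac{16}{35}=\frac{33}{20}\;.
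\]

For the lower bound we use the true ground state, for which $\psi_1=0$ and
$N\nu=\sum_m\la|\nabla_Y\psi_m|^2\ra$. Introduce the weight
$\rho=e^{-\xi_1/2}/\la e^{-\xi_1/2}\ra$. Under this weight the gaps remain
independent, with rates $i+\frac12$. The moment $\la\rho^4\ra$ is bounded, and
Wallis's product gives
\[
\la\rho^2\ra=\prod_{i\leq N}\frac{(i+\frac12)^2}{i(i+1)}\to\frac4\pi\;.
\]
Since $\psi_{i+1}=\psi_i$ at $g_i=0$, an integration by parts shows that
\[
\la\rho\psi_{i+1}\ra-\la\rho\psi_i\ra=\la\rho\,d_i(\psi_{i+1}-\psi_i)\ra\;,\qquad
d_i=\frac{\partial_{\xi_1}+\cdots+\partial_{\xi_i}}{i+\frac12}\;.
\]
Summing over $i<m$, we obtain
\begin{equation}
\label{flow}
\la\rho\psi_m\ra=\sum_{i=2}^{m-1}\la\rho\,(d_{i-1}-d_i)\psi_i\ra
+\la\rho\,d_{m-1}\psi_m\ra\;.
\end{equation}
Regarded as vectors in $\xi$ space, these derivatives satisfy
$|d_{m-1}|^2\leq1/m$ and
\[
\Sigma\equiv\sum_{i\geq2}|d_{i-1}-d_i|^2
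=\sum_{i\geq2}\bigg[\frac1{(i+\frac12)^2}+\frac{i-1}{(i^2-\frac14)^2}\bigg]
=\frac{50}9-\frac{\pi^2}2\;.
\]
Only the first $m$ particles are differentiated in Eq.~(\ref{flow}), so the
Cauchy--Schwarz inequality gives
\begin{equation}
\label{CS}
\la\rho\psi_m\ra^2\leq(\Sigma+1/m)\,\la\rho^2q_m^{-2}\ra\,N\nu\;.
\end{equation}

Finally, Eqs.~(\ref{L1}) and (\ref{gamma}) give
$\|\psi-1\|_2^2=2-2\|\psi\|_1=O(z^2/N)$. Hence
$\sum_m\la(\psi_m-1)^2\ra=O(z^2)$, and some $m$ in $(K,2K]$ has
$\la(\psi_m-1)^2\ra=O(z^{-2})$. For this $m$, the left side of Eq.~(\ref{CS})
tends to $1$ and $\la\rho^2q_m^{-2}\ra\to4/\pi$. Therefore
$\kappa_0\geq\pi/(4\Sigma)$, which completes the proof of Eq.~(\ref{bounds}).

\section{Concluding Remarks}

We established complete large-$N$ expansions of the leader and laggard exponents
for every fixed diffusivity ratio $r$ and rank $k$. The two problems respond
differently to the fluctuations of the background. The leader stays a distance
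of order $z^{2/3}$ above the edge, in the units of $Y$, and the fluctuations
only displace the wall that it feels. Consequently the coefficients of $z^2$,
$z^{2/3}$, and $z^{-2/3}$ in $\beta_N$ are explicit and independent of $k$. The
fate of the laggard is decided inside the edge layer, so the fluctuations change
even its leading amplitude. For unequal diffusivities, Eq.~(\ref{gamma}) gives
$\gamma_N\propto N^{-1/r}(\ln N)^{(1+1/r)/2}$.

The constants $\ell$, $B_i$, and $\kappa_i$ are defined here as limits, and we
have not found closed forms for them. It would be particularly interesting to
evaluate $\ell$ and $\kappa_0$, which are properties of the Brown--Resnick
system. Our arguments do not decide whether the series converge or can be
resummed. They are also not uniform in $r$, and it remains to connect
Eq.~(\ref{beta}) with the regime $r\propto\ln N$ of Ref.~\cite{SKLK}.

\begin{thebibliography}{99}

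\bibitem{BK10} E. Ben-Naim and P. L. Krapivsky, J. Phys. A {\bf 43}, 495008
(2010); arXiv:1009.0239.

\bibitem{bA03} D. ben-Avraham, B. M. Johnson, C. A. Monaco, P. L. Krapivsky, and
S. Redner, J. Phys. A {\bf 36}, 1789 (2003); cond-mat/0210501.

\bibitem{DS20} J. Dahne and B. Salvy, SIAM J. Sci. Comput. {\bf 42}, A3210 (2020).

\bibitem{Bi26} M. Biroli, {\it Capture of a diffusing lamb by three diffusing
lions: hidden symmetry and an exact solution}, arXiv:2611.35079.

\bibitem{BG91} M. Bramson and D. Griffeath, in {\it Random Walks, Brownian
Motion, and Interacting Particle Systems} (Birkh\"auser, Boston, 1991), p.~153.

\bibitem{Ke92} H. Kesten, in {\it Seminar on Stochastic Processes, 1991}
(Birkh\"auser, Boston, 1992), p.~59.

\bibitem{LS02} W. V. Li and Q.-M. Shao, Probab. Theory Relat. Fields {\bf 122},
494 (2002).

\bibitem{Mo20} G. Molchan, J. Stat. Phys. {\bf 181}, 952 (2020).

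\bibitem{SKLK} J. Satter, A. Krol, S. D. Lawley, and H. Kim, {\it Conformity and
independence in collective search}, arXiv:2612.18675.

\bibitem{KR96} P. L. Krapivsky and S. Redner, J. Phys. A {\bf 29}, 5347 (1996);
S. Redner and P. L. Krapivsky, Am. J. Phys. {\bf 67}, 1277 (1999).

\bibitem{Br67} L. Breiman, in {\it Proceedings of the Fifth Berkeley Symposium on
Mathematical Statistics and Probability}, Vol.~2, Part~2 (University of
California Press, Berkeley, 1967), p.~9.

\bibitem{DLMF} {\it NIST Digital Library of Mathematical Functions}, Sec.~12.11
(zeros of parabolic cylinder functions).

\bibitem{cones} R. D. DeBlassie, Probab. Theory Relat. Fields {\bf 74}, 1 (1987);
R. Ba\~nuelos and R. G. Smits, {\it ibid.} {\bf 108}, 299 (1997).

\bibitem{Ne73} E. Nelson, J. Funct. Anal. {\bf 12}, 211 (1973).

\bibitem{Ca64} S. Campanato, Ann. Scuola Norm. Sup. Pisa {\bf 18}, 137 (1964).

\bibitem{BR77} B. M. Brown and S. I. Resnick, J. Appl. Probab. {\bf 14}, 732
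(1977).

\bibitem{LD23} P. Le Doussal, {\it Dynamics at the edge for independent diffusing
particles}, arXiv:2308.16709.

\bibitem{Pi82} L. D. Pitt, Ann. Probab. {\bf 10}, 496 (1982).

\bibitem{Pi69} J. Pickands III, Trans. Amer. Math. Soc. {\bf 145}, 51 (1969).

\bibitem{DS84} P. G. Doyle and J. L. Snell, {\it Random Walks and Electric
Networks} (Mathematical Association of America, Washington, 1984).

\bibitem{Re53} A. R\'enyi, Acta Math. Acad. Sci. Hungar. {\bf 4}, 191 (1953).

\bibitem{Ha60} T. E. Harris, Proc. Cambridge Philos. Soc. {\bf 56}, 13 (1960).

\end{thebibliography}
\end{document}
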